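\documentclass[10pt]{article}
\usepackage{fullpage,booktabs,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\light}{\mathbf{1}_{\mathrm{light}}}

\title{Tight Bounds for Non-Adaptive Contention Resolution\\ in Asynchronous Shared Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a shared channel, an unknown number $k$ of anonymous stations are activated at adversarial times, and each needs a round in which it is the only transmitter. In a non-adaptive algorithm, a station draws its transmission rounds from an arbitrary distribution and follows them, on its local clock, until a transmission is acknowledged. De Marco, Kowalski and Stachowiak placed the best latency achievable with high probability between $k\log k/(\log\log k)^2$ and $k\log^2k/\log\log k$. Cai et al.\ recently showed that the upper bound is optimal among \emph{memoryless} algorithms, whose transmissions are independent across rounds. Can correlated transmissions do better?

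We prove that they cannot. Over all non-adaptive algorithms, the optimal latency is $\Theta(k\log^2k/\log\log k)$ with high probability and $\Theta(k\log k/\log\log k)$ in expectation. Both lower bounds follow from one theorem, which is tight over a range of failure probabilities. It holds against an oblivious adversary and for all contention sizes outside a set of arbitrarily small logarithmic density. We also show that the optimal latency without acknowledgments is $\Theta(k\log^2k)$ with high probability. Finally, with acknowledgments, every algorithm of optimal high-probability latency needs $\Omega(k\log^2k)$ transmissions in total, which is again tight.
\end{abstract}

\section{Introduction}

Contention resolution asks a group of stations to take turns on a common medium without a coordinator. The simplest solutions never listen to the medium: each station follows a random codeword that tells it when to transmit. This paper determines how efficient such codes can be when the stations start at different times and do not know how many they are. We use the model of De Marco, Kowalski and Stachowiak~\cite{DKS}, which we now recall.

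\paragraph{Stations and communication.}
There are $k$ anonymous stations, each with one packet. Time is slotted into rounds. A transmission is \emph{successful} if no other station transmits in the same round. There is no global clock, so a station can only count the rounds since its own activation.

\paragraph{Feedback.}
A successful station receives an acknowledgment and switches off. No other feedback is used. In Section~\ref{sec:noack} we also study the variant \emph{without acknowledgments}, in which stations never switch off.

\paragraph{Algorithms.}
A \emph{non-adaptive} (or acknowledgment-based) algorithm is a random set $X\subseteq\{1,2,\ldots\}$, called the \emph{schedule}. Each station draws an independent copy of $X$ and transmits in the corresponding rounds of its local clock until it switches off. The algorithm is \emph{memoryless} if the events $i\in X$ are mutually independent. We make no assumption on the distribution of $X$. Many natural algorithms are not memoryless, for example windowed backoff, which picks exactly one round in each window.

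\paragraph{Adversaries.}
An \emph{instance} is a list of activation times. An \emph{oblivious} adversary fixes the instance in advance, while an \emph{adaptive} one may react to the execution so far. Our lower bounds use only the former.

\paragraph{Metrics.}
The \emph{latency} of a station is the local round of its first successful transmission. For a given algorithm, let $\tau(k,\varepsilon)$ be the least $L$ such that, in every instance with $k$ stations, each station has latency at most $L$ with probability at least $1-\varepsilon$. Lower bounds on $\tau$ apply a fortiori to the maximum latency over all stations. \emph{With high probability} (whp) refers to $\varepsilon=k^{-\eta}$ for a fixed $\eta>0$. The \emph{expected latency} is the supremum of the expectation over instances and stations. The \emph{energy} of an execution is its total number of transmissions.

\subsection{Previous work and our contribution}

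Linear latency is achievable whp if all stations start together~\cite{GT}, if $k$ is known up to a constant factor, or if the algorithm is adaptive~\cite{DS,DKS}. For non-adaptive algorithms with arbitrary activation times and unknown $k$, De Marco, Kowalski and Stachowiak~\cite{DKS}, extending~\cite{DS}, ruled out latency $o(k\log k/(\log\log k)^2)$ whp. Their proof allows arbitrary correlations within a schedule. They also gave a memoryless algorithm, {\tt SublinearDecrease}, with latency $O(k\log^2k/\log\log k)$ and energy $O(k\log^2k)$ whp. Without acknowledgments its latency is $O(k\log^2k)$ whp.

Cai, Chen, Du, Kopelowitz, Pettie and Plosk~\cite{Cai} closed the latency gap, with acknowledgments, for memoryless algorithms. They showed that no such algorithm has latency $o(k\log^2k/\log\log k)$ whp or $o(k\log k/\log\log k)$ in expectation, and they gave an algorithm matching the second bound. For general non-adaptive algorithms, the lower bound of~\cite{DKS} has remained, to our knowledge, the best one.

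\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{llccc}
\toprule
\textbf{acks} & \textbf{measure} & \textbf{earlier l.\,b.} & \textbf{l.\,b.\ in this paper} & \textbf{u.\,b.}\\
\midrule
yes & latency whp & $\frac{k\log k}{(\log\log k)^2}$ \cite{DKS} & $\boldsymbol{\frac{k\log^2k}{\log\log k}}$ & $\frac{k\log^2k}{\log\log k}$ \cite{DKS}\\
yes & expected latency & -- & $\boldsymbol{\frac{k\log k}{\log\log k}}$ & $\frac{k\log k}{\log\log k}$ \cite{Cai}\\
yes & energy, at optimal latency whp & -- & $\boldsymbol{k\log^2k}$ & $k\log^2k$ \cite{DKS}\\
no & latency whp & $\frac{k\log k}{(\log\log k)^2}$ \cite{DKS} & $\boldsymbol{k\log^2k}$ & $k\log^2k$ \cite{DKS}\\
\bottomrule
\end{tabular}
\caption{Lower bounds (l.\,b.) and upper bounds (u.\,b.) for general non-adaptive algorithms with unknown $k$, up to constant factors. A dash means that we know of no stated superlinear bound. For memoryless algorithms, the first two rows were settled in~\cite{Cai}.}
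\label{tab:results}
\end{table}

\paragraph{Our contribution.}
We close the gap for all non-adaptive algorithms (see Table~\ref{tab:results}).
\begin{itemize}
\item Latency $\Omega(k\log^2k/\log\log k)$ whp and $\Omega(k\log k/\log\log k)$ in expectation are unavoidable. For every algorithm, these bounds hold for all $k$ outside a set whose logarithmic density tends to zero with the implied constant (Corollary~\ref{cor:main}).
\item More generally, let $1\le h\le n^{1/(\ln\ln n)^2}$. For failure probability $e^{-h}$ and contention known only to lie in $[n,n^2]$, the optimal latency is
\[
\Theta\left(k\cdot\frac{h\log k}{\log(h\log k)}\right)
\]
(Theorems~\ref{thm:main} and~\ref{thm:upper}). The lower bound persists on $[n,n^{1+\theta}]$ for any fixed $\theta>0$. So a polynomial estimate of $k$ saves at most a constant factor.
\item Every algorithm with latency $O(k\log^2k/\log\log k)$ whp can be forced to spend energy $\Omega(k\log^2k)$ (Theorem~\ref{thm:energy}).
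\item Without acknowledgments, latency $\Omega(k\log^2k)$ whp is unavoidable (Theorem~\ref{thm:noack}). Hence acknowledgments save a factor $\Theta(\log\log k)$.
\end{itemize}
A latency lower bound that is uniform over algorithms has to allow exceptional values of $k$, since an algorithm tuned to one value has linear latency there~\cite[Theorem~3.1]{DKS}.

\paragraph{Our approach and technical contribution.}
We take three ideas from~\cite{DKS}: starting a jam with the first transmissions of fresh stations, continuing it with randomly activated stations, and adding up the transmissions that a station needs in disjoint time windows. From~\cite{Cai} we take two more. A jam can survive with only $\Theta(\log\log k)$ transmitters per round, and the argument can be iterated, since a cheaper jam forces more transmissions, which make the jam cheaper still.

For general schedules, counting transmissions does not show that a jam survives. Suppose that a schedule is one burst of consecutive rounds. After a single idle round, the next burst to begin alone succeeds at once, and all its other transmissions vanish. The same happens to the following burst, and so on. Correlations can thus turn one idle round into a cascade. We exclude long cascades in three steps.

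First, a cascade leaves a short certificate: a small set $W$ of rounds in which only $|W|$ stations are scheduled. A station activated in round $a$ is scheduled in $W$ exactly when $a\in W-X$. So certificates are unlikely if the difference set $W-X$ is large on average for every small $W$ (Lemma~\ref{lem:sustain}).

Second, a fast algorithm has many disjoint translates $W-x$ with $x\in X$ in each time window (Lemma~\ref{lem:packing}). Otherwise, by Ruzsa's covering argument~\cite{Ruzsa}, the transmissions in the window lie in a few translates of $W-W$. We show that the adversary can block a whole translate about as easily as a single round. This is the key step: the structure that would let an algorithm break a jam also lets the adversary block a station.

Third, windows at different scales contribute almost disjointly to $W-X$ (Lemma~\ref{lem:expansion}). Together, the three steps turn a jam of normalized cost $u$ into one of cost $\sqrt u$.

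\subsection{Related works}
The distinction between memoryless and general algorithms also appears under Poisson arrivals. Goldberg and Lapinskas~\cite{GL} proved the instability of all memoryless backoff protocols, while the bound of~\cite{GJKP} for arbitrary acknowledgment-based protocols concerns arrival rates of at least $0.531$. With a global clock, latency $k(\log\log k)^{1+o(1)}$ is possible~\cite{Cai}. Stations that listen can reach constant throughput without collision detection~\cite{BKKP}. Deterministic non-adaptive algorithms for stations with identifiers are studied in~\cite{DKSdet}, and adversaries that can also suspend stations in~\cite{Sched}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and basic tools. Section~\ref{sec:lower} proves the main lower bound and its consequence for energy. Section~\ref{sec:noack} treats the channel without acknowledgments. Section~\ref{sec:upper} gives matching upper bounds for a general failure probability, and Section~\ref{sec:open} lists open problems.

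\section{Technical preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
We write $\log$ for the binary and $\ln$ for the natural logarithm. Intervals such as $[x,y]$ and $(x,y]$ are sets of integers, although their endpoints may be real. For sets of integers, $A\pm B=\{a\pm b: a\in A,\ b\in B\}$, and $iA$ is the sum of $i$ copies of $A$, with $0A=\{0\}$. For a schedule $X$ we put
\[
X(T)=X\cap[1,T],\qquad p(i)=\Pr(i\in X),\qquad s(T)=\E|X(T)|=\sum_{i\le T}p(i).
\]
Rounds are numbered by a reference clock that is hidden from the stations and may take negative values. A station activated in round $a$ with schedule $X$ is \emph{scheduled} in the rounds $a+X$. It \emph{transmits} in such a round unless it has switched off. A round is \emph{busy} if some station transmits in it, and \emph{idle} otherwise. Random instances are always drawn independently of the schedules.

\subsection{Probabilistic inequalities}
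Let $Z$ be a sum of independent random variables with values between $0$ and $b$. We use the Chernoff bounds in the following form (see~\cite{DP}):
\[
\Pr(Z\ge 2z)\le e^{-z/(3b)}\ \text{ if }\E Z\le z,
\qquad
\Pr(Z\le z/2)\le e^{-z/(8b)}\ \text{ if }\E Z\ge z .
\]
We also use Harris's inequality~\cite{Harris}: if $A_1,\ldots,A_r$ are increasing events of finitely many independent real random variables, then $\Pr(\bigcap_iA_i)\ge\prod_i\Pr(A_i)$.

\subsection{Monotonicity}
Once activation times and schedules are fixed, the execution is deterministic. In the analysis we also consider executions \emph{with noise $N$}, where $N$ is a set of rounds in which all transmissions fail.

\begin{lemma}\label{lem:mono}
Let $V_1,V_2$ be disjoint sets of stations with fixed activation times and schedules. Let $N$ be a possibly empty set of rounds that are busy when $V_1$ runs alone. Every transmission made when $V_2$ runs alone with noise $N$ is also made when $V_1\cup V_2$ runs without noise.
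\end{lemma}

\begin{proof}
First let $N=\emptyset$. We show by induction on $t$ that a station of $V_2$ with no success before round $t$ in the smaller execution has none in the larger one. If this holds for $t$, then all transmissions in round $t$ of the smaller execution occur in the larger one. Hence those that collide in the former also collide in the latter, and the claim holds for $t+1$.

For general $N$, the case just proved, applied to $V_1$, shows that a station of $V_1$ transmits in each round of $N$ in the larger execution. So transmissions of $V_2$ in these rounds fail there too, and the same induction applies.
\end{proof}

In particular, adding stations never makes a busy round idle. This gives the following way of using a latency guarantee.

\begin{fact}\label{fact:probe}
Suppose $\tau(k,\varepsilon)\le L$. Let $\cB$ be the set of busy rounds in the execution of a random instance, and let $X$ be an independent schedule. Then
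\[
\Pr\big(\text{the instance has fewer than $k$ stations, and }X(L)\subseteq\cB\big)\le\varepsilon .
\]
\end{fact}

\begin{proof}
Condition on an instance with fewer than $k$ stations. Add a station with schedule $X$ in round $0$, and bring the total to $k$ with stations activated after round $L$. If $X(L)\subseteq\cB$, then by Lemma~\ref{lem:mono} the station added in round $0$ has latency greater than $L$.
\end{proof}

\section{A tight lower bound for non-adaptive algorithms}\label{sec:lower}

Give the contention size $k$ the \emph{weight} $1/k$, so that $[n,n^{1+\theta}]$ has total weight $\theta\ln n+o(1)$. Our main theorem bounds the weight of the sizes on which an algorithm can be fast.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $c>0$ and all real $n\ge n_0(c)$. Let $1\le h\le n^{1/(\ln\ln n)^2}$ and
\[
\Lambda=c\,\frac{h\ln n}{\ln(h\ln n)} .
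\]
For every non-adaptive algorithm, the integers $k\in[n,n^2]$ with $\tau(k,e^{-h})\le\Lambda k$ have total weight at most $Cc\ln n$.
\end{theorem}

The algorithm may depend on $n$ and $h$. For fixed $0<\theta\le1$, the choice $c=\theta/(2C)$ shows that $\tau(k,e^{-h})>\Lambda k$ for some $k\in[n,n^{1+\theta}]$. To state the consequence for a single algorithm, recall that the \emph{upper logarithmic density} of a set $S$ of positive integers is $\limsup_{x\to\infty}\frac1{\ln x}\sum_{k\in S,\,k\le x}\frac1k$.

\begin{corollary}\label{cor:main}
Fix any non-adaptive algorithm and any $c,\eta>0$. The set of $k$ with $\tau(k,k^{-\eta})\le c\eta k\ln^2k/\ln\ln k$ has upper logarithmic density at most $12Cc$. So does the set of $k$ with expected latency at most $ck\ln k/\ln\ln k$.
\end{corollary}

\begin{proof}
Let $n$ be large and $k\in[n,n^2]$. For the first set take $h=\eta\ln n$. Then $k^{-\eta}\le e^{-h}$ and $\eta\ln^2k/\ln\ln k\le12h\ln n/\ln(h\ln n)$. For the second set take $h=1$; by Markov's inequality its members satisfy $\tau(k,e^{-1})\le2eck\ln n/\ln\ln n$. In both cases Theorem~\ref{thm:main}, with $12c$ in place of $c$, bounds the weight of the set inside $[n,n^2]$ by $12Cc\ln n$. Summing over $n=x^{1/2},x^{1/4},\ldots$ bounds its weight up to $x$ by $12Cc\ln x+O(1)$.
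\end{proof}

We turn to the proof of the theorem. Fix $c,n,h$ and the algorithm, and put
\[
H=h\ln n,\qquad \ell=\ln H,\qquad\text{so that }\Lambda=cH/\ell .
\]
Throughout, $n$ is sufficiently large in terms of $c$ alone, and all estimates are uniform in $h$ and in the algorithm. We have $\ln\ln n\le\ell\le2\ln n/(\ln\ln n)^2$. Hence $H\to\infty$, $H=n^{o(1)}$ and $1\le\Lambda\le H$.

Call $k\in[n,n^2]$ \emph{fast} if $\tau(k,e^{-h})\le\Lambda k$, and in that case call $\Lambda k$ a \emph{deadline}. Let
\[
\nu(x)=\sum_{k\text{ fast},\ \Lambda k\ge x}\frac1k .
\]
Our goal is to bound $\nu(0)$. As $\ell=o(\ln n)$, we may assume $\nu(0)>4\ell$. Let $k_-$ and $k_+$ be the smallest and the largest fast integer, and let $M=k_+/H^2$. For $y>0$ and $f\ge1$, the interval $[y,fy]$ has weight at most $1+\ln f$. Therefore
\begin{equation}\label{eq:loss}
\nu(fx)\ge\nu(x)-1-\ln f\qquad(f\ge1).
\end{equation}
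Likewise, $x>M$ implies $\nu(x)\le1+\ln(\Lambda H^2)\le4\ell$. That is,
\begin{equation}\label{eq:horizon}
\nu(x)>4\ell\quad\Longrightarrow\quad x\le M .
\end{equation}
In particular $\Lambda k_-\le M$.

\begin{definition}
Let $g$ be a positive integer. A \emph{jammer} of \emph{length} $g$ and \emph{price} $u$ is a random instance that always has at most $ug/(8\Lambda)$ stations, and in which each round of $[1,g]$ is idle with probability at most $H^{-4}$.
\end{definition}

Since there is no global clock, a jammer can be shifted to any interval of length $g$. A jammer of price $2$ will be cheap enough to violate a deadline. We start with an expensive one and lower its price repeatedly. Each step makes the jammer longer, and $\nu(g)$ measures how much room remains for further steps.

\subsection{An initial jammer}

The two lemmas of this subsection adapt arguments from~\cite[Section~4]{DKS}.

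\begin{lemma}\label{lem:first}
Let $G\ge\Lambda k_-$ and $r\ge1$ be integers. There is an instance with at most $2rG$ stations in which each round of $[1,G]$ is idle with probability at most $e^{-r/2}$.
\end{lemma}

\begin{proof}
Activate $r$ stations in each round of $[1-G,G-1]$. As $k_-$ is fast, $\Pr(X(G)\ne\emptyset)\ge1-e^{-h}\ge1/2$. A station always makes its first scheduled transmission. So a round of $[1,G]$ is idle with probability at most $\prod_{i=1}^G(1-\Pr(\min X=i))^r\le e^{-r/2}$.
\end{proof}

We use two values of $r$. With $r=\lceil8\ell\rceil$ we get a jammer of length $g_0=\lceil\Lambda k_-\rceil$ and price $H^{3/2}$, because $16r\Lambda\le144cH\le H^{3/2}$. With $r=\lceil6\ln n\rceil$ and $G\le n^2$ we get an instance with at most $14G\ln n$ stations in which \emph{all} rounds of $[1,G]$ are busy with probability at least $1-1/n$. We call it the \emph{starter} for $[1,G]$.

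Call a schedule \emph{light} if $|X(M)|\le H^3$, and let $\light$ be the indicator of this event.

\begin{lemma}\label{lem:light}
We have $s(M)\le H^2$. Consequently, $X$ is light with probability at least $1-1/H$.
\end{lemma}

\begin{proof}
Suppose $s(M)>H^2$, and let $L=\Lambda k_+\le n^3$. Take the starter for $[1,\lceil M\rceil]$, which has at most $k_+/4$ stations. In each round of $[1,L]$, independently, activate an extra station with probability $1/(4\Lambda)$. With probability $1-o(1)$ there are at most $k_+/2$ extra stations.

The number of extra stations scheduled in a given round of $(M,L]$ is a sum of independent indicators. Its mean is at least $s(M)/(4\Lambda)\ge H\ell/(4c)\ge32\ln n$, so it is less than $2$ with probability at most $n^{-4}$. Thus, with probability $1-o(1)$, the starter keeps $[1,M]$ busy and at least two extra stations are scheduled in every round of $(M,L]$. By induction on the rounds, no extra station then succeeds by round $L$, and all of $[1,L]$ is busy. This contradicts Fact~\ref{fact:probe} for $k=k_+$. The second claim follows from Markov's inequality.
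\end{proof}

\subsection{A jammer forces scattered transmissions}

Let $W$ be a finite nonempty set of integers. A set $Y$ is \emph{$W$-separated} if the translates $W-y$, for $y\in Y$, are pairwise disjoint. The next lemma is the core of the proof.

\begin{lemma}\label{lem:packing}
Suppose there is a jammer of length $g$ and price $u>2$. Let $W$ be a finite nonempty set of integers, and let $L$ be a deadline with $6uH16^{|W|}g\le L\le M$. With probability at least $1/4$, the schedule $X$ is light and $X\cap(L/u,L]$ has a $W$-separated subset of size at least
\[
\kappa=\frac{h}{16\log u} .
\]
\end{lemma}

\begin{proof}
Write $L=\Lambda k$, $T=L/u$, $d=|W|$ and $B=W-W$. Call $X$ \emph{clustered} if it is light and has no subset as in the statement. If the lemma fails, then $X$ is clustered with probability at least $3/4-1/H$.

Let $X$ be clustered, and let $Y$ be a maximal $W$-separated subset of $X\cap(T,L]$. For each $x\in X\cap(T,L]$, the set $W-x$ meets $W-y$ for some $y\in Y$. Hence
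\begin{equation}\label{eq:cover}
X\cap(T,L]\subseteq Y+B,\qquad |Y|<\kappa .
\end{equation}
We construct one random instance that blocks each clustered schedule with probability at least $(1-o(1))e^{-h/2}$.

\emph{A set that grows little under addition of $B$.}
Let $F_i=[1,g]+iW-iW$, so that $F_{i+1}=F_i+B$. For $i\le d$ we have $|iW|\le\binom{i+d-1}{i}\le4^d$, so $F_i$ is a union of at most $16^d$ intervals of length $g$. In particular $|F_d|\le16^d|F_0|$, and therefore $|F_{i+1}|\le16|F_i|$ for some $i<d$. Put $F=F_i$. Then $|F+B|\le16|F|$, and $F+B$ is a union of at most $16^d$ intervals of length $g$.

\emph{The instance.}
A \emph{block} is an interval $((j-1)g,jg]$, with $j$ an integer, that meets $[1,L]$. There are at most $2L/g$ blocks, and at most $2T/g$ of them meet $[1,T]$. Mark each integer independently with probability $1/(64u|F|)$; only finitely many marks will matter. Select every block that meets $[1,T]$, and every block that meets $z+F+B$ for some marked $z$. On each selected block, run an independent shifted copy of the jammer.

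\emph{Its size.}
Let $b_z\le2\cdot16^d$ be the number of blocks that meet $z+F+B$, and let $Z$ be the sum of $b_z$ over the marked $z$. A given block meets $z+F+B$ for exactly $|F+B+[0,g-1]|$ values of $z$. As $F+B$ is a union of intervals of length $g$, we have $F+B+[0,g-1]\subseteq F+B+\{0,g\}$. So there are at most $32|F|$ such values, and
\[
\E Z\le\frac{2L}{g}\cdot\frac{32|F|}{64u|F|}=\frac Tg,
\qquad
\Pr\Big(Z\ge\frac{2T}g\Big)\le\exp\Big(-\frac{T}{6\cdot16^dg}\Big)\le e^{-H}.
\]
Except with probability $e^{-H}$, at most $4T/g$ blocks are selected. The instance then has at most $(4T/g)\cdot ug/(8\Lambda)=k/2$ stations.

\emph{Its effect.}
Fix a clustered $X$, and a set $Y$ as in~\eqref{eq:cover}. For $y\in Y$, the set $y-F$ contains a mark with probability at least $1-e^{-1/(64u)}\ge1/(128u)\ge u^{-8}$. By Harris's inequality, this happens for all $y\in Y$ at once with probability at least $u^{-8\kappa}\ge e^{-h/2}$. A mark $z\in y-F$ satisfies $y+B\subseteq z+F+B$. So on this event all rounds of $X(L)$ lie in selected blocks.

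There are at most $H^3$ rounds in $X(L)$, because $X$ is light and $L\le M$. Given such marks, Lemma~\ref{lem:mono} and a union bound show that these rounds are all busy with probability at least $1-1/H$. Altogether, the event in Fact~\ref{fact:probe} has probability at least
\[
\Big(\frac34-\frac1H\Big)\big(e^{-h/2}-e^{-H}\big)\Big(1-\frac1H\Big)=\Big(\frac34-o(1)\Big)e^{-h/2}>e^{-h},
\]
where we used $e^{-h/2}\le e^{-1/2}<3/4$. This is impossible, since $k$ is fast.
\end{proof}

Next we combine many windows. Their contributions to $W-X$ may overlap, but a small set $W$ can cause overlaps at only a few scales.

\begin{lemma}\label{lem:expansion}
Suppose there is a jammer of length $g$ and price $u>2$. Let $m\ge1$ and $J\ge4m$ be integers. Let $L_1,\ldots,L_J\le M$ be deadlines with
\begin{equation}\label{eq:spacing}
L_1\ge6uH16^{2m}g,\qquad L_{j+1}\ge2uL_j\quad(1\le j<J).
\end{equation}
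Then every set $W$ of at most $2m$ integers satisfies
\[
\E\big[\light\cdot|W-X(L_J)|\big]\ge\frac{Jh}{128\log u}\,|W| .
\]
\end{lemma}

\begin{proof}
We may assume $W\neq\emptyset$. Let $Y_j$ be a largest $W$-separated subset of $X\cap(L_j/u,L_j]$. Lemma~\ref{lem:packing} gives $\E[\light|Y_j|]\ge h/(64\log u)$.

Call a pair $(w,j)\in W\times[1,J]$ \emph{clean} if no $w'\in W$ has $w-w'\in(L_j/(2u),L_j]$. These $J$ intervals are pairwise disjoint by~\eqref{eq:spacing}. So each $w$ belongs to at least $J-|W|\ge J/2$ clean pairs. Note that being clean does not depend on $X$.

We claim that the numbers $w-y$, with $(w,j)$ clean and $y\in Y_j$, are distinct. Suppose $w-y=w'-y'$, where $y\in Y_j$, $y'\in Y_{j'}$ and $j'\le j$. If $j'=j$, separation gives $y=y'$ and so $w=w'$. If $j'<j$, then $1\le y'\le L_j/(2u)$. Hence $w-w'=y-y'\in(L_j/(2u),L_j]$, and $(w,j)$ is not clean. This proves the claim.

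Thus $|W-X(L_J)|\ge\sum_{(w,j)\text{ clean}}|Y_j|$. Multiply by $\light$ and take expectations.
\end{proof}

\subsection{Scattered transmissions sustain a jam}

Let $1\le G<g'\le M$ be integers and let $0<\lambda\le1$. In each round $a\in[1,g']$, independently, activate one station with probability $\lambda$. We call these stations the \emph{stream}. If a station is activated in round $a$ and its schedule $X_a$ is light, let $\xi_a=(a+X_a)\cap[1,g']$. Otherwise let $\xi_a=\emptyset$. The sets $\xi_a$ are independent, and $|\xi_a|\le H^3$.

The next lemma is proved by counting witness trees, a technique familiar from balanced allocations (see, e.g.,~\cite{Vocking}). It uses independence only between different stations.

\begin{lemma}\label{lem:sustain}
Let $\mu\ge20\ell$, and let $m$ be an integer with $\mu m\ge20\ln n$. Suppose that
\begin{equation}\label{eq:expand}
\sum_a\Pr(\xi_a\cap W\ne\emptyset)\ge\mu|W|\qquad\text{for all }W\subseteq(G,g']\text{ with }|W|\le2m .
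\end{equation}
Run the light stations of the stream alone, with noise $[1,G]$. Then each round of $(G,g']$ is idle with probability at most $2H^{-20}+2n^{-8}$.
\end{lemma}

\begin{proof}
A \emph{witness} of size $j\ge0$ is a rooted ordered tree with $j$ edges, whose vertices are distinct rounds of $(G,g']$ and whose edges carry distinct labels from $[1,g']$. A witness is
\begin{itemize}
\item \emph{present} if both ends of each edge lie in $\xi_a$, where $a$ is the label of that edge;
\item \emph{sealed} if it is present and, whenever $a$ is not a label, $\xi_a$ contains no non-root vertex;
\item \emph{fully sealed} if it is present and, whenever $a$ is not a label, $\xi_a$ contains no vertex.
\end{itemize}

\emph{Counting witnesses.}
For each round $t$, Lemma~\ref{lem:light} gives
\[
\sum_{a,\,t'}\Pr(t,t'\in\xi_a)\le H^3\sum_a\Pr(t\in\xi_a)\le H^3s(M)\le H^5 .
\]
The labels of a witness are distinct, so the probability that it is present is a product over its edges. There are at most $4^j$ shapes of rooted ordered trees with $j$ edges. Summing out one leaf at a time, we see that the expected number of present witnesses of size $j$ with a given root is at most $(4H^5)^j$.

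Let $W$ be a set of at most $2m$ vertices of a witness of size $j$. The event that $\xi_a$ avoids $W$ for all non-labels $a$ is independent of presence. By~\eqref{eq:expand}, its probability is
\[
\prod_{a\text{ not a label}}\big(1-\Pr(\xi_a\cap W\ne\emptyset)\big)\le e^{\,j-\mu|W|}.
\]
Now $4eH^5\le e^{\mu/2}$. Hence, for a given root and a given size $j<2m$,
\begin{equation}\label{eq:count}
\Pr(\text{some witness is sealed})\le e^{-\mu j/2},\qquad
\Pr(\text{some witness is fully sealed})\le e^{-\mu-\mu j/2}.
\end{equation}

\emph{Extracting a witness.}
Call a round of $(G,g']$ \emph{quiet} if it is idle or contains a success. Because of the noise, all successes occur after round $G$. Draw an arc from a quiet round $t$ to a round $t'<t$ if a station scheduled in $t$ succeeded in $t'$. Let $D(t)$ be the set of rounds other than $t$ that are reachable from $t$.

Let $P$ be any set of out-neighbors of a quiet round $t$, and let
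\[
W=\bigcup_{t'\in P}\big(\{t'\}\cup D(t')\big).
\]
Each round $w\in W$ contains a success. So every station scheduled in $w$ either succeeds in $w$ or has succeeded in an out-neighbor of $w$, which also lies in $W$. Thus the only stations scheduled in $W$ are the $|W|$ stations that succeed in $W$.

Take a spanning tree of $W\cup\{t\}$ formed by arcs directed away from $t$. Label the arc entering $w$ by the activation time of the station that succeeds in $w$. This is a sealed witness of size $|W|$ with root $t$. If $t$ is idle and $P$ consists of all its out-neighbors, the witness is fully sealed, since every station scheduled in $t$ has succeeded earlier.

Now let $t$ be idle. If $|D(t)|<m$, we obtain a fully sealed witness of size less than $m$ with root $t$. Otherwise let $t^*$ be the earliest quiet round with $|D(t^*)|\ge m$. Each out-neighbor $t'$ of $t^*$ has $|\{t'\}\cup D(t')|\le m$. Add these out-neighbors to $P$ one at a time, and stop as soon as $|W|\ge m$. This gives a sealed witness with root $t^*$ and size in $[m,2m-1]$.

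There are at most $n^2$ choices for $t^*$. By~\eqref{eq:count}, the probability that $t$ is idle is at most
\[
\sum_{j\ge0}e^{-\mu-\mu j/2}+n^2\sum_{j\ge m}e^{-\mu j/2}\le2H^{-20}+2n^{-8}.\qedhere
\]
\end{proof}

\subsection{Lowering the price}

\begin{lemma}\label{lem:step}
There is an absolute constant $C_1$ with the following property. Let $2<u\le H^{3/2}$ and
\[
\Delta(u)=C_1\Big(\ell+\frac{\ln n}{\ell}+c\ln n\cdot\frac{\log^3u}{\sqrt u}\Big).
\]
Suppose there is a jammer of price $u$ and length $g\ge\Lambda k_-$ with $\nu(g)>\Delta(u)+4\ell$. Then there is a jammer of price $\sqrt u$ and length $g'\ge g$ with $\nu(g')\ge\nu(g)-\Delta(u)$.
\end{lemma}

\begin{proof}
Set
\[
\lambda=\frac{\sqrt u}{32\Lambda},\qquad
\mu=20\ell\log u,\qquad
m=\Big\lceil\frac{\ln n}{\ell\log u}\Big\rceil,\qquad
J=4m+\Big\lceil10^5c\ln n\cdot\frac{\log^2u}{\sqrt u}\Big\rceil .
\]
Then $\lambda\le1$, $\mu\ge20\ell$ and $\mu m\ge20\ln n$. Choose $L_1,\ldots,L_J$ in turn, each as the smallest deadline allowed by~\eqref{eq:spacing}. Put $G=\lceil L_J\rceil$ and $g'=\lceil H^2\rceil G$.

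We check that these choices are possible. If $\nu(x)>0$, then there is a smallest deadline $L\ge x$, and $\nu(L)=\nu(x)$. By~\eqref{eq:loss}, the total decrease of $\nu$ along $g,L_1,\ldots,L_J,g'$ is therefore at most
\[
\big(1+\ln(6uH16^{2m})\big)+J\big(1+\ln(2u)\big)+\big(1+\ln(4H^2)\big)=O(\ell+J\log u).
\]
Since $\log u=O(\ell)$ and $m\log u\le(\ln n)/\ell+\log u$, this is at most $\Delta(u)$ for a suitable absolute constant $C_1$. So $\nu$ stays above $4\ell$ throughout. All the deadlines exist, and $g'\le M$ by~\eqref{eq:horizon}.

The new jammer consists of the starter for $[1,G]$ and the stream of rate $\lambda$ on $[1,g']$. If the stream has more than $2\lambda g'$ stations, we omit it. As $g'\ge\Lambda n$, this has probability at most $e^{-\lambda g'/3}\le e^{-n/96}$. The starter has at most $14G\ln n\le2\lambda g'$ stations, because $\lambda H^2\ge H\ell/(32c)\ge7\ln n$. The total is at most $4\lambda g'=\sqrt u\,g'/(8\Lambda)$, as required.

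Let $W\subseteq(G,g']$ with $|W|\le2m$. Then $W-X(L_J)\subseteq[1,g']$, so Lemma~\ref{lem:expansion} yields
\[
\sum_a\Pr(\xi_a\cap W\ne\emptyset)\ge\lambda\,\E\big[\light\cdot|W-X(L_J)|\big]
\ge\frac{\sqrt u\,J\ell}{4096\,c\ln n\log u}\,|W|\ge\mu|W| .
\]
Thus Lemma~\ref{lem:sustain} applies. Suppose the starter keeps all of $[1,G]$ busy and the stream is not omitted. By Lemma~\ref{lem:mono}, every round that is busy in the noisy execution of the light stations is then busy in the real execution. Hence each round of $[1,g']$ is idle with probability at most
\[
1/n+e^{-n/96}+2H^{-20}+2n^{-8}\le H^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $u_0=H^{3/2}$ and $u_{i+1}=\sqrt{u_i}$. For $v\ge2$, only $O(\ln\ell)$ of these numbers exceed $v$, and in increasing order they exceed $v,v^2,v^4,\ldots$ respectively. Also $\log^3u/\sqrt u=O(u^{-1/4})$, and our bounds on $\ell$ give $(\ell+(\ln n)/\ell)\ln\ell=o(\ln n)$. Consequently, for an absolute constant $C_2$,
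\begin{equation}\label{eq:total}
\sum_{i:\,u_i>v}\Delta(u_i)\le C_2\,c\,v^{-1/4}\ln n+o(\ln n).
\end{equation}
Let $C=C_2+1$, and suppose that $\nu(0)>Cc\ln n$. The initial jammer has price $u_0$, and $\nu(g_0)\ge\nu(0)-2$ by~\eqref{eq:loss}. By~\eqref{eq:total} with $v=2$, we can apply Lemma~\ref{lem:step} until we reach a jammer of price at most $2$, and its length $g$ satisfies $\nu(g)>4\ell$.

Let $L=\Lambda k$ be the smallest deadline with $L\ge g$. Then $\nu(L)=\nu(g)$, so $L\le M$. Cover $[1,L]$ with at most $2L/g$ shifted copies of the jammer. This takes at most $(2L/g)\cdot2g/(8\Lambda)=k/2$ stations. For an independent schedule $X$, all rounds of $X(L)$ are busy with probability at least $1-s(M)H^{-4}\ge1-H^{-2}>e^{-h}$. This contradicts Fact~\ref{fact:probe}.
\end{proof}

Stopping the same iteration at a constant price gives a lower bound on energy.

\begin{theorem}\label{thm:energy}
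Suppose a non-adaptive algorithm satisfies $\tau(k,k^{-\eta})=O(k\log^2k/\log\log k)$ for some fixed $\eta>0$. Then for every sufficiently large $k$ there is an instance with $k$ stations in which the energy is $\Omega(k\log^2k)$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Put $n=\sqrt k$ and $h=\eta\ln n$. For a suitable constant $c$, independent of $k$, all integers of $[n,n^2]$ are fast. So $k_+=k$ and $\nu(0)\ge\ln n-1$. Choose a constant $v>2$ with $C_2cv^{-1/4}\le1/4$. By~\eqref{eq:total} and Lemma~\ref{lem:step}, there is a jammer of price $v$ whose length $g$ satisfies $\nu(g)\ge\frac12\ln n$.

Choose deadlines greedily subject to $L_1\ge96vHg$ and $L_{j+1}\ge vL_j$. By~\eqref{eq:loss}, the first choice decreases $\nu$ by $O(\ell)$ and each later one by $O(1)$. By~\eqref{eq:horizon}, we obtain $\Omega(\ln n)$ deadlines not exceeding $M$, and the windows $(L_j/v,L_j]$ are disjoint. Lemma~\ref{lem:packing} with $W=\{0\}$ gives
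\[
\E\big[\light\cdot|X(M)|\big]=\Omega(h\ln n)=\Omega(\log^2k).
\]
Activate $\lfloor k/2\rfloor$ stations in round $0$. The variable $\light\cdot|X(M)|$ is at most $H^3=k^{o(1)}$. So by the Chernoff bound, with probability $1-o(1)$ these stations have $\Omega(k\log^2k)$ scheduled transmissions in $[1,M]$. Add the starter for $[1,\lceil M\rceil]$, which has at most $k/4$ stations, and activate the remaining stations after round $M$. With probability at least $1-1/n$ the starter keeps $[1,M]$ busy, and then all those transmissions take place.
\end{proof}

\section{A tight lower bound without acknowledgments}\label{sec:noack}

In this section every station transmits in all its scheduled rounds. Latency and $\tau$ are defined as before, and Fact~\ref{fact:probe} remains valid, since no station can change the transmissions of another. There are no cascades, so a direct averaging argument suffices.

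\begin{theorem}\label{thm:noack}
Let $h\ge1$ and $\Lambda>0$. For every non-adaptive algorithm without acknowledgments, the integers $k\ge6h$ with $\tau(k,e^{-h})\le\Lambda k$ have total weight at most $90\Lambda/h$.
\end{theorem}

Take $h=\eta\ln n$ and $\Lambda=4c\eta\ln^2n$, and sum over ranges $[n,n^2]$ as in Corollary~\ref{cor:main}. It follows that the set of $k$ with $\tau(k,k^{-\eta})\le c\eta k\ln^2k$ has upper logarithmic density at most $360c$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:noack}]
Let $K$ be the set of integers in the statement. Fix $k\in K$ and put $L=\Lambda k$. For each $a\in[1,L]$, independently, activate in round $a-1$ a Poisson number of stations with mean
\[
\lambda_a=\frac1{8\Lambda}\sqrt{L/a}.
\]
The total number $Z$ of stations is Poisson with mean at most $k/4$. Hence $\Pr(Z\ge k)\le2^{-k}\,\E2^Z\le2^{-k}e^{k/4}\le e^{-k/3}\le e^{-2h}$.

Since $\lambda_a$ decreases with $a$, the number of transmitters in a round $t\in[1,L]$ is Poisson with mean at least $\lambda_ts(t)$. Classify the stations by activation time and by the restriction of their schedule to $[1,L]$. The class sizes are independent Poisson variables, and the event that a round is busy is increasing in them. Let $f(x)=-\ln(1-e^{-x})$. For an independent schedule $X$, the inequalities of Harris and Jensen give
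\[
\Pr(X(L)\subseteq\cB)\ge\E\prod_{t\in X(L)}\big(1-e^{-\lambda_ts(t)}\big)\ge\exp\Big(-\sum_{t\le L}p(t)f\big(\lambda_ts(t)\big)\Big).
\]
Here and below, terms with $p(t)=0$ are omitted. By Fact~\ref{fact:probe}, the left side is at most $e^{-h}+e^{-2h}\le e^{-h/2}$. So every $k\in K$ satisfies
\begin{equation}\label{eq:noack}
\frac h2\le\sum_{t\le\Lambda k}p(t)\,f\Big(\frac{s(t)}{8\Lambda}\sqrt{\frac{\Lambda k}{t}}\Big).
\end{equation}

The function $f$ is decreasing, and $\int_0^\infty f(x)\,dx=\pi^2/6$. As $p(t)=s(t)-s(t-1)$, for every $\alpha>0$ we have $\sum_tp(t)f(\alpha s(t))\le\pi^2/(6\alpha)$. Multiply~\eqref{eq:noack} by $1/k$ and sum over $k\in K$. For fixed $t$ and $i\ge0$, the integers $k$ with $2^i\le\Lambda k/t<2^{i+1}$ have total weight at most $1$. Therefore
\[
\frac h2\sum_{k\in K}\frac1k\le\sum_{i\ge0}\sum_tp(t)\,f\Big(\frac{2^{i/2}s(t)}{8\Lambda}\Big)\le\frac{8\pi^2\Lambda}{6}\sum_{i\ge0}2^{-i/2}\le45\Lambda .\qedhere
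\]
\end{proof}

\section{A non-adaptive algorithm for a given failure probability}\label{sec:upper}

The upper bounds in Table~\ref{tab:results} are known. To show that Theorems~\ref{thm:main} and~\ref{thm:noack} also have the right dependence on $h$, we rerun the analysis of {\tt SublinearDecrease} from~\cite[Section~5]{DKS} with $h$ as a parameter. In its local round $i$, a station transmits independently with probability
\[
p(i)=\min\{1/2,\ 32h/i\}.
\]

\begin{theorem}\label{thm:upper}
For all sufficiently large $k$ and all $1\le h\le k$, this algorithm satisfies
\[
\tau(k,e^{-h})=O\Big(k\,\frac{h\ln k}{\ln(h\ln k)}\Big).
\]
Without acknowledgments it satisfies $\tau(k,e^{-h})=O(kh\ln k)$. The implied constants are absolute, and both bounds also hold against an adaptive adversary.
\end{theorem}

\begin{proof}
In this proof, let $H=h\ln k$, $\ell=\ln H$ and $L=\lceil768kH/\ell\rceil$. Consider the $L$ rounds after the activation of a station $v$. Let $\sigma[t]$ be the sum of the transmission probabilities of the stations still active in round $t$. Since $p$ is nonincreasing, each station contributes at most $s(L)\le32h(1+\ln L)\le96H$ to $\sum_t\sigma[t]$. Thus $\sum_t\sigma[t]\le L\ell/8$, and at least $L/2$ rounds have $\sigma[t]\le\ell/4$. Call a round \emph{low} if $\sigma[t]\le1$, and \emph{medium} if $1<\sigma[t]\le\ell/4$. One of the two kinds occurs at least $L/4$ times.

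Recall that $1-q\ge4^{-q}$ for $0\le q\le1/2$. In a low round, if $v$ is still active, it succeeds with conditional probability at least $p(L)/4=8h/L$. So the probability that at least $L/4$ low rounds occur and $v$ does not succeed is at most $e^{-2h}$.

In a medium round, some station succeeds with conditional probability at least $\sigma[t]4^{-\sigma[t]}\ge H^{-1/2}$. Let $R$ count the medium rounds so far, and let $S\le k$ count the successes in them. Then $2^{-S}\exp(R/(2\sqrt H))$ is a supermartingale. So $R$ reaches $L/4$ with probability at most $2^k\exp(-L/(8\sqrt H))\le2^ke^{-96k}\le e^{-2h}$. In total, $v$ fails with probability at most $2e^{-2h}\le e^{-h}$.

Without acknowledgments take $L=\lceil192kH\rceil$. Then $\sum_t\sigma[t]\le L/2$, so at least $L/2$ rounds are low, and the estimate for low rounds suffices.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

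With local clocks, correlating the transmissions of a station improves the optimal latency by at most a constant factor, both whp and in expectation. We have not optimized the constants. Theorem~\ref{thm:main} also leaves out failure probabilities as small as $\exp(-k^{\Omega(1)})$, because each application of Lemma~\ref{lem:step} lengthens the jammer by a factor polynomial in $h$.

Cai et al.~\cite{Cai} show that no memoryless algorithm has both expected latency $o(k\log^2k/(\log\log k)^2)$ and latency $k\log^{O(1)}k$ whp. We have treated the two measures separately. What is the exact trade-off between them for general schedules?

Finally, our adversary relies on knowing the common distribution of the schedules and on shifting a jammer freely in time. The first assumption fails if the stations share random bits hidden from the adversary. Does this allow a smaller latency? The second fails with a global clock, where it is conjectured in~\cite{Cai} that latency $O(k)$ is achievable. Our results do not address that conjecture.

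\end{document}
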